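\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\pin}{pin}
\DeclareMathOperator{\spn}{span}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hcI}{\mathrm{h}\mathcal{I}}
\newcommand{\hpi}{\mathrm{h}\pi}
\newcommand{\eps}{\varepsilon}
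\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{A Classification of the Inertia Sets of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inertia set of a graph $G$ records the numbers of positive and
negative eigenvalues that are possible for a real symmetric matrix with
off-diagonal pattern $G$. The pairs that are not possible form a
symmetric partition. Barrett, Hall, and Loewy asked which partitions
arise in this way, showed that squares of side at least $2$ do not, and
settled the question up to height $3$. We settle it for all heights:
every other symmetric partition arises, and one graph realizes it for
real symmetric and for Hermitian matrices at once. In particular, for
every $k\ge2$ there is a graph of minimum rank $k$ such that each of its
matrices of rank less than $2k-2$ has at least $k$ eigenvalues of the
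same sign. The main tool is a rigidity theorem for orthogonality
preserving maps that are subject to no regularity assumption.
\end{abstract}

\section{Introduction}

For a simple graph $G$ on the vertices $1,\ldots,n$, write $\Herm(G)$
for the set of Hermitian $n\times n$ matrices whose $(i,j)$ entry, for
$i\ne j$, is nonzero precisely when $ij$ is an edge. The diagonal is
unrestricted. Write $\Sym(G)$ for the set of real matrices in
$\Herm(G)$, and $\mr(G)$ for the least rank in $\Sym(G)$.

\begin{definition}
The \textit{partial inertia} $\pin(A)$ of a Hermitian matrix $A$ is the
pair $(r,s)$, where $A$ has $r$ positive and $s$ negative eigenvalues.
The \textit{inertia set} and \textit{Hermitian inertia set} of $G$ are
\[
\cI(G)=\{\pin(A):\ A\in\Sym(G)\},\qquad
\hcI(G)=\{\pin(A):\ A\in\Herm(G)\}.
\]
\end{definition}

These sets were introduced by Barrett, Hall, and Loewy~\cite{BHL}, who
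determined them for forests. They have since been found for other
classes, including the graphs on at most six vertices~\cite{BJL} and
the graphs of minimum rank two~\cite{BGK}; see also the
survey~\cite{FH}. Our subject is the converse problem of deciding which
sets are inertia sets.

Three restrictions are elementary \cite[Section~2]{BHL}. The set
$\cI(G)$ is invariant under $(r,s)\mapsto(s,r)$. It contains every pair
of sum $n$. And, by the Northeast Lemma, a member stays in $\cI(G)$ when
its coordinates are increased, as long as their sum is at most $n$. The
same holds for $\hcI(G)$. Call $(r,s)\in\NN^2$ a \textit{box} of the
partition $(\pi_0,\pi_1,\ldots)$ if $r<\pi_s$, and call a partition
\textit{symmetric} if its set of boxes is invariant under
$(r,s)\mapsto(s,r)$.

\begin{definition}
The \textit{inertial partition} $\pi(G)$ is the symmetric partition
whose boxes are the pairs $(r,s)\notin\cI(G)$ with $r+s\le n$. The
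\textit{Hermitian inertial partition} $\hpi(G)$ is obtained in the same
way from $\hcI(G)$.
\end{definition}

Thus $\cI(G)$ is determined by $\pi(G)$ and $n$. The following problem
was posed in \cite[Section~7]{BHL}.

\begin{question}[Inertial Partition Classification Problem]
\label{Q1}
Which symmetric partitions are of the form $\pi(G)$? Which are of the
form $\hpi(G)$?
\end{question}

One further restriction was discovered in that paper.

\begin{theorem}[{\cite[Theorem~7.1]{BHL}}]
\label{Th_BHL}
If $M\in\Herm(G)$ and $\pin(M)=(k,0)$ with $k\ge2$, then some
$M'\in\Herm(G)$ has at most $k-1$ eigenvalues of each sign. If $M$ is
real, then there is a real such $M'$.
\end{theorem}

It follows that the \textit{square} $(k,\ldots,k)$ with $k$ parts is
neither $\pi(G)$ nor $\hpi(G)$ when $k\ge2$. Barrett, Hall, and Loewy
also found a graph on $12$ vertices with partition $(3,3,2)$, which
finished the problem for partitions with at most three parts. They
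singled out $(4,4,4,3)$ as the next case, asking whether
$(4,0)\in\cI(G)$ forces $(3,2)\in\cI(G)$, and they left open whether
the two parts of Question~\ref{Q1} have the same answer. As they
explain, the obstacle is that one must exclude matrices of rank larger
than the minimum rank. We know of no later progress on these questions.

Our main result is that Theorem~\ref{Th_BHL} is the last restriction.

\begin{theorem}
\label{Th_main}
The following are equivalent for a partition $\pi$.
\begin{enumerate}
\item $\pi$ is symmetric and is not a square of side at least $2$.
\item $\pi=\pi(G)$ for some graph $G$.
\item $\pi=\hpi(G)$ for some graph $G$.
\item $\pi=\pi(G)=\hpi(G)$ for some graph $G$.
\end{enumerate}
\end{theorem}

We work with vectors rather than matrices. Let $\CC^{r,s}$ be the space
$\CC^{r+s}$ with the Hermitian form
$\ip xy=\sum_{i\le r}x_i\overline{y}_i-\sum_{i>r}x_i\overline{y}_i$,
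and let $\RR^{r,s}$ be its real part.

\begin{definition}
A \textit{representation} of a graph $G$, finite or not, in a space with
a Hermitian form is a map $f$ from the vertices to the space such that
distinct vertices $x,y$ are adjacent if and only if
$\ip{f(x)}{f(y)}\ne0$.
\end{definition}

The whole classification rests on one two-parameter family.

\begin{theorem}
\label{Th_family}
For all integers $k>m\ge1$ there is a finite graph $G_{k,m}$ without
isolated vertices that has representations in $\RR^{k,0}$ and in
$\RR^{m,m}$, but none in $\CC^{k-1,m-1}$.
\end{theorem}

In Section~\ref{S2} we deduce Theorem~\ref{Th_main} from
Theorem~\ref{Th_family}. Sections~\ref{S3} and~\ref{S4} treat the
central case $k=m+1$, where the graph is given by a large set of
rational vectors. Section~\ref{S5} treats $m=2$, and Section~\ref{S6}
passes from $(k-2,m-1)$ to $(k,m)$, which completes the proof.
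Section~\ref{S7} gives some consequences.

\begin{remark}
The case $k=m+1$ concerns orthogonality preserving maps from a space of
dimension $k$ to one of dimension $2k-3$. For holomorphic maps,
linearity in this range goes back to Faran~\cite{Fa}, and Gao and
Ng~\cite{GN} prove a general version by comparing the spans of the
images of subspaces of consecutive dimensions. We borrow that idea, as
well as the use of subspaces with a common hyperplane that is familiar
from Chow's theorem~\cite{Ch}. A representation of a graph has no
regularity at all, however, and we must use Ramsey theory in place of
analyticity. Sections~\ref{S5} and~\ref{S6} adapt coloring arguments of
Bell~\cite{Be} and of Kochen and Specker~\cite{KS}.
\end{remark}

We use the following conventions.
\begin{itemize}
\item A vector $w$ is \textit{positive}, \textit{negative}, or
\textit{null} according to the sign of $\ip ww$. When a representation
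is under discussion, a vertex is called positive if its vector is.
\item \textit{Lines} and \textit{planes} are linear subspaces of
dimensions $1$ and $2$. A plane is \textit{hyperbolic} if it has
signature $(1,1)$.
\item Graphs are finite, except where an infinite vertex set is named.
\end{itemize}

Two simple facts will be used throughout.

\begin{observation}
\label{Ob_rep}
A graph $G$ has a representation in $\RR^{r,s}$ if and only if $(r,s)$
is not a box of $\pi(G)$. The same holds for $\CC^{r,s}$ and $\hpi(G)$.
\end{observation}
\begin{proof}
A real symmetric or Hermitian matrix is the Gram matrix of vectors in
$\RR^{r,s}$ or $\CC^{r,s}$, respectively, exactly when its partial
inertia is at most $(r,s)$ in both coordinates. If $r+s\le n$, apply the
Northeast Lemma. If $r+s>n$, then $(r,s)$ is not a box and it dominates
a pair of sum $n$.
\end{proof}

\begin{proposition}
\label{P_basic}
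The following hold in $\CC^{r,s}$.
\begin{enumerate}
\item[(a)] Suppose that a graph is represented by vectors orthogonal to
$w\ne0$. If $\ip ww\ge0$, it has a representation in $\CC^{r-1,s}$. If
$\ip ww\le0$, it has one in $\CC^{r,s-1}$.
\item[(b)] A linearly independent set of pairwise orthogonal vectors has
at most $r$ positive members and at most $s$ other members.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), $w^\perp$ has signature $(r-1,s)$ or $(r,s-1)$ when $w$ is
positive or negative, and $w^\perp/\CC w$ has signature $(r-1,s-1)$ when
$w$ is null. For (b), the span of the positive members meets $\CC^{0,s}$
trivially, and the span of the others meets $\CC^{r,0}$ trivially.
\end{proof}


\section{Assembling a partition from its corners}
\label{S2}

Representations of two graphs can be combined by moving one of them into
general position. This device is used for joins in~\cite{BF}. We state
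it in a form that will also serve in Section~\ref{S6}.

\begin{lemma}[Rotation Lemma]
\label{L_rot}
Let $\Pi$ be a nondegenerate subspace of $\RR^{r,s}$ of codimension at
least $3$. Let $X$ and $Y$ be finite sets of vectors outside $\Pi$, and
let finitely many planes be given. Then there is an isometry $g$ fixing
$\Pi$ pointwise such that, for all $x\in X$ and $y\in Y$, we have
$\ip x{gy}\ne0$ and neither $gy$ nor $g^{-1}x$ lies in one of the planes.
\end{lemma}
\begin{proof}
Let $g$ range over the identity component of the isometry group of
$\Pi^\perp$. This group acts irreducibly on $\Pi^\perp$, since
$\dim\Pi^\perp\ge3$. For $y\notin\Pi$ the differences $gy-g'y$ span a
nonzero invariant subspace, and so they span $\Pi^\perp$. They are
therefore not all orthogonal to a given $x\notin\Pi$, and do not all lie
in a given plane. The same applies to the orbit of $x$. Each unwanted
event is thus a proper analytic subset of a connected manifold, and
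finitely many such subsets cannot cover it.
\end{proof}

The \textit{join} of graphs is obtained from their disjoint union by
adding all edges between different summands. A vertex that has a
neighbor is always represented by a nonzero vector, so the case $\Pi=0$
gives the following.

\begin{observation}
\label{Ob_join}
If $r+s\ge3$ and several graphs without isolated vertices have
representations in $\RR^{r,s}$, then so does their join.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{Th_main}, assuming
Theorem~\ref{Th_family}]
Statement 4 implies 2 and 3, and each of these implies 1 by
Theorem~\ref{Th_BHL}. Let $\pi$ satisfy 1.

If $\pi$ is empty, take $G=K_1$. If $\pi$ is nonempty and $(1,1)$ is not
a box, then $\pi=(k,1,\ldots,1)$ for some $k\ge1$, and we take the star
$K_{1,k}$. Its adjacency matrix has partial inertia $(1,1)$ and its
Laplacian has partial inertia $(k,0)$, while its $k$ leaves prevent a
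representation in $\CC^{k-1,0}$.

Now suppose that $(1,1)$ is a box. Since $\pi\ne(2,2)$, every pair
$(p,q)$ that is not a box has $p+q\ge3$. For each maximal box $(r,s)$
with $r\ge s$ we find a graph, without isolated vertices, that has no
representation in $\CC^{r,s}$ but has one in $\RR^{p,q}$ whenever
$(p,q)$ is not a box. By symmetry we need only consider $p\ge q$.

If $r>s$, take $G_{r+1,s+1}$. A pair $(p,q)$ that is not a box has
$p\ge r+1$ or $p\ge q\ge s+1$, so this graph is as required.

If $r=s$, then $r\ge1$, and we take the disjoint union of $G_{r+1,r}$
and $K_2$. It has representations in $\RR^{r+2,0}$ and $\RR^{r+1,1}$. A
pair $(p,q)$ that is not a box has $p\ge r+1$, and it is not $(r+1,0)$
because $\pi$ is not a square. So it dominates $(r+2,0)$ or $(r+1,1)$.
Partial inertia is additive on direct sums and a matrix in $\Herm(K_2)$
is nonzero. A representation of the union in $\CC^{r,r}$ would therefore
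give one of $G_{r+1,r}$ in $\CC^{r,r-1}$ or $\CC^{r-1,r}$, and there is
none.

Let $G$ be the join of these graphs. It contains each as an induced
subgraph, so every box of $\pi$ is a box of $\hpi(G)$, and hence of
$\pi(G)$. By Observation~\ref{Ob_join}, $\pi(G)$ has no other boxes.
\end{proof}


\section{Linear structure in an arbitrary map}
\label{S3}

In this section $H$ is a vector space of dimension $n\ge2$ over $\QQ$
with a positive definite symmetric bilinear form $x\cdot y$, and $\FF$
is a field of characteristic $0$. All spaces are finite-dimensional. No
form on the target space is needed yet.

\begin{definition}
A subset of $H\setminus\{0\}$ is \textit{generic} if its complement in
$H$ is a finite union of proper subspaces. A map $f$ from
$H\setminus\{0\}$ to an $\FF$-space $W_0$ is \textit{spread} if $f(D)$
spans $W_0$ for every generic set $D$.
\end{definition}

\begin{definition}
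A sequence $z_1,z_2,\ldots$ in $H$ is \textit{free} if any $n$ of its
terms are linearly independent, and if each nonzero $y\in H$ forms a
basis with any $n-1$ terms of sufficiently large index.
\end{definition}

\begin{observation}
\label{Ob_free}
A free sequence can be built one term at a time, the only requirement on
$z_i$ being that it lie in a generic set determined by the earlier terms.
\end{observation}
\begin{proof}
List the nonzero vectors of $H$ as $y_1,y_2,\ldots$, and require $z_i$ to
avoid all proper subspaces spanned by subsets of
$\{y_1,\ldots,y_i,z_1,\ldots,z_{i-1}\}$.
\end{proof}

The next lemma joins linear maps that are defined on small subspaces. It
will be used twice.

\begin{lemma}[Gluing Lemma]
\label{L_glue}
Let $f:H\setminus\{0\}\to W_0$ be spread, let $(z_i)$ be free, let
$0\le t\le n-2$, and put $Y_i=\spn(z_{i+1},\ldots,z_{i+t})$ for $i\ge0$.
Suppose that $\sigma_i:Y_i^\perp\to W_0^*$ are injective $\QQ$-linear
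maps such that
\begin{enumerate}
\item[(i)] $\sigma_i(x)(f(y))=0$ whenever $x\cdot y=0$, and
\item[(ii)] $\sigma_i(x)$ and $\sigma_{i+1}(x)$ are proportional for
each $x\in Y_i^\perp\cap Y_{i+1}^\perp$.
\end{enumerate}
Then the spaces $Y_i^\perp$ span $H$, and there are a $\QQ$-linear map
$\sigma:H\to W_0^*$ and scalars $\alpha(y)\in\FF$ such that $\sigma$
restricts on each $Y_i^\perp$ to a nonzero multiple of $\sigma_i$, and
\[
\sigma(x)(f(y))=\alpha(y)\,x\cdot y
\qquad\text{for all } x\in H,\ y\in H\setminus\{0\}.
\]
\end{lemma}
\begin{proof}
Fix $y\ne0$. Modulo $y$, any $t+1$ consecutive terms of large index are
independent. So for $1\le h\le t$, two spans of $h$ consecutive late
terms that are offset by one place meet, modulo $y$, in the span of
their $h-1$ common terms. Taking $h=t,t-1,\ldots,1$ gives
\begin{equation}
\label{eq_cap}
\bigcap_i\,(Y_i+\QQ y)=\QQ y.
\end{equation}
As $y$ is arbitrary, $\bigcap_iY_i=0$, so the $Y_i^\perp$ span $H$.

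Since $t+1<n$, there is a nonzero $x_i\in Y_i^\perp\cap Y_{i+1}^\perp$.
By (ii) we can rescale $\sigma_1,\sigma_2,\ldots$ in turn so that
$\sigma_i(x_i)=\sigma_{i+1}(x_i)$. By (i) there are scalars
$\alpha_i(y)$ with $\sigma_i(x)(f(y))=\alpha_i(y)\,x\cdot y$ for all
$x\in Y_i^\perp$, and then $\alpha_i(y)=\alpha_{i+1}(y)$ whenever
$x_i\cdot y\ne0$. Any finitely many of the functions $\alpha_i$
therefore agree on a generic set $D$. If a finite sum $\sum x^{(i)}$
with $x^{(i)}\in Y_i^\perp$ is zero, it follows that
$\sum\sigma_i(x^{(i)})$ vanishes on some $f(D)$, and so is zero. Hence
the $\sigma_i$ have a common $\QQ$-linear extension $\sigma$.

For each $y\ne0$, the map $x\mapsto\sigma(x)(f(y))$ vanishes on every
$(Y_i+\QQ y)^\perp$. By \eqref{eq_cap} it vanishes on $y^\perp$, which
gives $\alpha(y)$.
\end{proof}

We come to the main result of the section. Let $V=H\oplus\QQ e$. Given a
map $f$ from $V\setminus\{0\}$ to an $\FF$-space $W$ and a subspace $U$
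of $V$, write $F(U)$ for the span of $f(U\setminus\{0\})$. We say that
$f$ \textit{separates subspaces} if $f(y)\notin F(U)$ whenever
$y\notin U$.

\begin{proposition}
\label{P_quotient}
Let $\dim W=2n-1$, and let $f:V\setminus\{0\}\to W$ separate subspaces.
Suppose that $W_0=F(H)$ is a hyperplane of $W$ and that
$f:H\setminus\{0\}\to W_0$ is spread. Then there is a surjective
$\FF$-linear map $\varphi:W_0\to H\otimes\FF$ such that
$\varphi(f(y))\in\FF y$ for all nonzero $y\in H$.
\end{proposition}

\begin{proof}
It is enough to find a nonzero $\varphi$ with $\varphi(f(y))\in\FF y$.
Indeed, its image is $U\otimes\FF$ for a subspace $U$ of $H$. If
$U\ne H$, then $\varphi$ vanishes on $f(H\setminus U)$, which spans
$W_0$. Moreover the conditions on $\varphi$ are homogeneous linear
equations over $\FF$, so it is enough to find a nonzero solution over an
extension field.

\step{Step 1: Dimensions can be made invariant under translation.}
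For an affine subspace $L$ of $H$, put $A(L)=F(\spn(e+L))$. Since $f$
separates subspaces, we have:
\begin{enumerate}
\item[(A1)] $A(L')\subseteq A(L)$ if and only if $L'\subseteq L$.
\item[(A2)] For nonzero $y\in H$, $f(y)\in A(L)$ if and only if $y$ is
parallel to $L$.
\item[(A3)] $A(L)\not\subseteq W_0$.
\end{enumerate}
We show that, after extending the field and changing $A$, we can also
assume:
\begin{enumerate}
\item[(A4)] $\dim A(p+L)=\dim A(L)$ for all $p\in H$.
\end{enumerate}
List the vectors of $H$ and the linear subspaces of $H$. For each
$\nu\ge1$, color $p\in H$ by the numbers $\dim A(p+Z)$, where $Z$ runs
through the first $\nu$ subspaces. Gallai's theorem \cite{GRS} says that
a finite coloring of $\QQ^n$ contains a monochromatic homothetic copy of
any finite set. So there is a homothety $g_\nu$ of $H$ that takes the
first $\nu$ vectors into one color class. The assignment
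$L\mapsto A(g_\nu L)$ still satisfies (A1)--(A3). Take the ultraproduct
of these assignments along a nonprincipal ultrafilter. It assigns to
each $L$ a subspace of $W\otimes\FF'$, where $\FF'$ is the ultrapower of
$\FF$, and it satisfies (A1)--(A4) with $W_0\otimes\FF'$ in place of
$W_0$. We keep the names $\FF$, $W$, $W_0$, and $A$ for the new objects.
The values of $f$ on $H$ have not changed.

\step{Step 2: Some dimension increases by only one.}
Take a sequence $v_1,v_2,\ldots$ in $H$, any $n$ of whose terms are
independent, and write $Z_I=\spn(v_i:i\in I)$. By Ramsey's theorem we
may pass to a subsequence and assume that $\dim A(Z_I)=d_{|I|}$ depends
only on $|I|$ for $|I|\le n$. Then
\[
1\le d_0<d_1<\cdots<d_n\le2n-1,
\]
so at least two of the $n$ differences equal $1$. Let $j$ be least with
$d_{j+1}=d_j+1$. We have
\begin{equation}
\label{eq_j}
j\le n-2\qquad\text{and}\qquad d_j\ge2j+1.
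\end{equation}

\step{Step 3: Parallel subspaces of dimension $j$ are mapped linearly.}
Fix $I$ with $|I|=j$, and put $Z=Z_I$ and $B(p)=A(p+Z)$. If $v$ is a
term of the sequence with index outside $I$, then (A1), (A2), (A4), and
the choice of $j$ give
\begin{equation}
\label{eq_step}
A(p+Z+\QQ v)=B(p)\oplus\FF f(v)=B(p)+B(p+v).
\end{equation}
Let $u_1,\ldots,u_\ell$ be $\ell=n-j\ge2$ such terms, and write
$p\equiv\sum p_iu_i$ modulo $Z$. Put $w_i=f(u_i)$ and
$S=\spn(w_1,\ldots,w_\ell)$. By (A2), $w_i$ lies outside
$A(p+Z+\spn(u_h:h\ne i))$, which contains $B(p)$ and the other $w_h$.
So the $w_i$ are independent modulo $B(p)$. By \eqref{eq_step}, the
space $T=B(p)\oplus S$ does not depend on $p$. Hence there are linear
functionals $a_i(p)$ on $B(0)$ with
\[
B(p)=\Bigl\{g+\sum_ia_i(p)(g)\,w_i:\ g\in B(0)\Bigr\}.
\]
Changing $p_h$ does not change $B(p)+\FF w_h$, and so does not change
$a_i(p)$ for $i\ne h$. We may thus write $a_i(p)=a_i(p_i)$. Here
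$a_i(0)=0$, and $a_i$ is an injective function on $\QQ$ by (A1).

Let $v\equiv\sum r_iu_i$ be a further term of the sequence. Every $r_i$
is nonzero, by general position. For rational $\tau\ne0$, the spaces
$B(p)$ and $B(p+\tau v)$ have a common hyperplane by \eqref{eq_step}.
The nonzero functionals
\[
a_i(p_i+\tau r_i)-a_i(p_i),\qquad i=1,\ldots,\ell,
\]
therefore span a single line $\Lambda_\tau$. Since $\ell\ge2$ and the
$p_i$ can be varied one at a time, this line does not depend on $p$.
Telescoping shows that $\Lambda_{N\tau}=\Lambda_\tau$ for each integer
$N\ne0$, so it does not depend on $\tau$ either. Consequently
$a_i(s)=\theta_i(s)\,b$ for one functional $b\ne0$ and injective
functions $\theta_i:\QQ\to\FF$ with $\theta_i(0)=0$. Choosing $g_0$ with
$b(g_0)=1$, we have
\begin{equation}
\label{eq_B}
B(p)=\ker b\oplus\FF\bigl(g_0+\lambda(p)\bigr),\qquad
\lambda(p)=\sum_i\theta_i(p_i)\,w_i.
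\end{equation}

We claim that $\lambda$ is $\QQ$-linear. By \eqref{eq_step} and
\eqref{eq_B}, the points $\lambda(p+\tau v)$, $\tau\in\QQ$, lie on an
affine line. Put $\Delta_i(s,h)=\theta_i(s+h)-\theta_i(s)$. Then the
ratio
\[
\Delta_i(p_i+\tau r_i,\tau r_i)\,/\,\Delta_i(p_i,\tau r_i)
\]
is the same for all $i$, and hence does not depend on $p$. Thus for
$h\ne0$ the number $\rho_i(h)=\Delta_i(s+h,h)/\Delta_i(s,h)$ does not
depend on $s$, and $\rho_i(\tau r_i)=\rho_{i'}(\tau r_{i'})$ for all
$i,i'$. Telescoping gives $\rho_i(Nh)=\rho_i(h)^N$ for integers $N\ne0$.
Now use one more term $v'\equiv\sum r'_iu_i$, and fix $i'\ne i$. We get
\[
\rho_i(h)=\rho_i(\kappa h),\qquad
\kappa=\frac{r_{i'}\,r'_i}{r_i\,r'_{i'}},
\]
and $\kappa\ne1$ by general position. Writing $\kappa=N/N'$ with $N,N'$
integers, we find $\rho_i((N-N')h)=1$ for all $h\ne0$. So $\rho_i$ is
identically $1$, which says that
$\theta_i(s+2h)+\theta_i(s)=2\theta_i(s+h)$. It follows that
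$\theta_i(s)=s\,\theta_i(1)$, and the claim is proved.

By \eqref{eq_step}, $T=\sum_pB(p)=\sum_pA(p+Z_{I\cup\{i\}})$ for each
$i\notin I$. Exchanging one index at a time, we see that $T$ does not
depend on $I$. Let $c$ be its codimension in $W$. By \eqref{eq_j},
$\dim T=d_j+n-j\ge n+j+1$, so
\[
t:=j+c\le n-2.
\]

\step{Step 4: Gluing.}
We construct a free sequence $(z_i)$ in which any $t$ consecutive terms
consist of $j$ of the vectors $v_1,v_2,\ldots$ and $c$ \textit{extra}
vectors whose images under $f$ form a basis of $W$ modulo $T$. If $t=0$
any free sequence will do. Otherwise let the two kinds of term occur
periodically with period $t$, and use Observation~\ref{Ob_free}. Terms
of the first kind are available because a generic set contains all but
finitely many $v_i$. An extra term must have its image outside the span
of $T$ and the images of the preceding (at most $c-1$) extra terms. This
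is a proper subspace of $W$ containing $T$. It does not contain $W_0$,
since $T+W_0=W$ by (A3). As $f$ is spread, every generic set contains a
suitable vector.

Let $Y_i=\spn(z_{i+1},\ldots,z_{i+t})$. Apply Step 3 to the $j$ terms of
the first kind among these, and let $E$ be the span of the images of the
$c$ extra terms. Then $W=B(0)\oplus S\oplus E$. For $x\in Y_i^\perp$,
let $\xi_i(x)$ be the functional on $W$ that vanishes on $B(0)\oplus E$
and takes $\lambda(p)$ to $x\cdot p$. It is well defined because
$\lambda(u_1),\ldots,\lambda(u_\ell)$ is a basis of $S$ and $x\perp Z$,
and it is $\QQ$-linear in $x$. For $x\ne0$ its kernel is the hyperplane
\[
B(0)\oplus\spn\lambda(x^\perp)\oplus E.
\]
This lies in $A(x^\perp)$ by (A1), (A2), and \eqref{eq_B}. Since
$f(x)\notin A(x^\perp)$, the kernel equals $A(x^\perp)$.

The restriction $\sigma_i(x)$ of $\xi_i(x)$ to $W_0$ is therefore
nonzero, vanishes at $f(y)$ when $x\cdot y=0$, and is independent of $i$
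up to a scalar. Let $\sigma$ and $\alpha$ be given by the Gluing Lemma,
and define $\varphi$ by $x\cdot\varphi(w)=\sigma(x)(w)$ for all $x\in H$.
Then $\varphi\ne0$ and $\varphi(f(y))=\alpha(y)\,y$.
\end{proof}


\section{The graph of a rational inner product space}
\label{S4}

\begin{definition}
For a set $X$ of nonzero vectors in a rational vector space with a
positive definite form, $\Gamma(X)$ is the graph on $X$ in which
distinct vectors are adjacent when they are not orthogonal.
\end{definition}

\begin{theorem}
\label{Th_rational}
Let $V$ be a rational vector space of dimension $k\ge2$ with a positive
definite form. There is a finite set $X\subseteq V\setminus\{0\}$ such
that $\Gamma(X)$ has no representation in $\CC^{k-1,k-2}$.
\end{theorem}

We first show how the map of Proposition~\ref{P_quotient} controls the
signature. Let $H$ and $n$ be as in Section~\ref{S3}, and let
$\FF=R(\sqrt{-1})$ for a real closed field $R$.

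\begin{lemma}
\label{L_definite}
Let $W_0$ be a nondegenerate Hermitian space over $\FF$ of dimension at
most $2n-2$, and let $f$ be a spread representation of
$\Gamma(H\setminus\{0\})$ in $W_0$. Suppose that
$\varphi:W_0\to H\otimes\FF$ is linear and surjective, with
$\varphi(f(y))\in\FF y$ for all $y\ne0$. Then $W_0$ contains a definite
subspace of dimension $n$.
\end{lemma}
\begin{proof}
The space $J=\ker\varphi$ has dimension $t\le n-2$. Choose a free
sequence $(z_i)$ such that any $t$ consecutive functionals
$\ip{\cdot}{f(z_i)}$ restrict to a basis of $J^*$. This can be done by
Observation~\ref{Ob_free}: fewer than $t$ functionals have a common zero
$w\ne0$ in $J$, and every generic set contains a vector $z$ with
$\ip w{f(z)}\ne0$.

Let $Y_i=\spn(z_{i+1},\ldots,z_{i+t})$ and
$M_i=\{f(z_{i+1}),\ldots,f(z_{i+t})\}^\perp$. Then $W_0=J\oplus M_i$, so
the restriction of $\varphi$ to $M_i$ has an inverse $\psi_i$. For
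nonzero $x\in Y_i^\perp$, the vector $f(x)$ is nonzero, lies in $M_i$,
and is mapped into $\FF x$. It is therefore a nonzero multiple of
$\psi_i(x)$. The maps $\sigma_i(x)=\ip{\cdot}{\psi_i(x)}$ thus satisfy
the hypotheses of the Gluing Lemma. We obtain a $\QQ$-linear map
$\psi:H\to W_0$ and scalars $\alpha(y)$ such that
\[
\ip{f(y)}{\psi(x)}=\alpha(y)\,x\cdot y,
\]
and such that $\psi(y)=\mu(y)f(y)$ with $\mu(y)\ne0$ whenever $y$ is a
nonzero vector of some $Y_i^\perp$.

Define an operator $Q$ on $H\otimes\FF$ by
$\ip{\psi(y)}{\psi(x)}=x\cdot Qy$ for $x,y\in H$. Every nonzero
$y\in Y_i^\perp$ is an eigenvector of $Q$, with eigenvalue
$\mu(y)\alpha(y)$. So $Q$ is a scalar on each $Y_i^\perp$. Consecutive
spaces $Y_i^\perp$ meet nontrivially and together they span $H$, so $Q$
is a scalar $q$. Thus $\ip{\psi(y)}{\psi(x)}=q\,x\cdot y$, and taking
$x=y$ shows that $q\in R$. For nonzero $x\in Y_0^\perp$ the vertices $x$
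and $2x$ are adjacent, so $q\ne0$. The span of $\psi(H)$ is the required
subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_rational}]
We use induction on $k$. For $k=2$, take $X=\{x,2x,y,2y\}$ with
$x\cdot y=0$. The space $\CC^{1,0}$ does not contain two nonzero
orthogonal vectors.

Let $k\ge3$, put $n=k-1$, and suppose that $\Gamma(X)$ has a
representation in $\CC^{n,n-1}$ for every finite $X$. Exhaust
$V\setminus\{0\}$ by finite sets and take an ultraproduct. This gives a
representation $f$ of $\Gamma(V\setminus\{0\})$ in $W=\FF^{n,n-1}$,
where $\FF=R(\sqrt{-1})$ and $R$ is an ultrapower of $\RR$.
Proposition~\ref{P_basic} holds over $\FF$ with the same proof. By
\L o\'s's theorem, a finite graph has a representation in $\FF^{r,s}$
only if it has one in $\CC^{r,s}$.

The map $f$ separates subspaces. For if $y\notin U$, we can choose
$x\perp U$ with $x\cdot y\ne0$ and $x\ne y$, and then $f(x)$ is
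orthogonal to $F(U)$ but not to $f(y)$. In particular, $f$ takes an
orthogonal basis of $V$ to independent, pairwise orthogonal vectors. By
Proposition~\ref{P_basic}(b), some $f(e)$ is positive. Put $H=e^\perp$
and $W_0=f(e)^\perp$. Then $f$ maps $H\setminus\{0\}$ into $W_0$, and
$W_0$ has signature $(n-1,n-1)$.

We show that this map is spread. Otherwise some nonzero vector of $W_0$
is orthogonal to $f(D)$ for a generic $D\subseteq H$. By
Proposition~\ref{P_basic}(a), after a change of sign if necessary,
$\Gamma(D)$ has a representation in $\FF^{n-1,n-2}$. Let $X\subseteq H$
be the finite set given by the induction hypothesis. We reach a
contradiction by moving $X$ into $D$ with an isometry. The reflection in
$u^\perp$ takes $x$ into a given hyperplane $w^\perp$ exactly when
\[
(x\cdot w)(u\cdot u)-2(x\cdot u)(u\cdot w)=0.
\]
As $n\ge2$, the left side is a nonzero polynomial in $u$. Only finitely
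many pairs $x,w$ are involved, so a suitable $u\in H$ exists.

In particular $F(H)=W_0$. Proposition~\ref{P_quotient} and
Lemma~\ref{L_definite} now give a definite subspace of dimension $n$ in
a space of signature $(n-1,n-1)$, which is impossible.
\end{proof}

\begin{corollary}
\label{Cor_tight}
Theorem~\ref{Th_family} holds for $k=m+1$.
\end{corollary}
\begin{proof}
Take $V=\QQ^k$ with the standard form, and let
$G_{k,m}=\Gamma(X\cup2X)$. This graph has no isolated vertices, has a
representation in $\RR^{k,0}$, and has none in $\CC^{k-1,m-1}$. The Gram
matrix of $X\cup2X$ must then have partial inertia $(k,0)$, and
Theorem~\ref{Th_BHL} gives a representation in $\RR^{m,m}$.
\end{proof}


\section{Excluding a single negative eigenvalue}
\label{S5}

In this section we construct $G_{k,2}$ for a fixed $k\ge4$. We describe
the graph by \textit{declaring} certain pairs of vertices to be
nonadjacent; all other pairs are edges. Vertices are \textit{light} or
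\textit{heavy}.

\begin{definition}
To \textit{split} a light vertex $x$ is to add two light vertices $a,b$,
called the \textit{children} of the split, and a heavy vertex $P$, and
to declare the pairs $ab$, $Px$, $Pa$, and $Pb$.
\end{definition}

The graph $G$ is built as follows.
\begin{enumerate}
\item Start with light vertices $u_1,\ldots,u_k$, declare all pairs of
them, and split each one. The $2k$ children are called \textit{roots}.
\item Split each root $z$, then its children, and so on for four
generations. The $16$ vertices of the last generation are the
\textit{leaves} of $z$.
\item For each root $z$ and each leaf $a$ of $z$, split $z$ twice more,
obtaining $q_1,r_1,P_1$ and $q_2,r_2,P_2$. Declare also the pairs
$aq_1$, $aq_2$, and $r_1r_2$.
\item Replace each heavy vertex by $k-2$ pairwise nonadjacent copies.
\end{enumerate}
Stage 3 is a version of the configuration with which Kochen and
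Specker~\cite{KS} prevent two given vectors from both receiving the
value $1$. It is clear that $G$ has no isolated vertices. The next three
propositions show that we can take $G_{k,2}=G$.

\begin{proposition}
\label{P_lorentz}
$G$ has no representation in $\CC^{k-1,1}$.
\end{proposition}
\begin{proof}
Let $f$ be one. We claim that if both children $a,b$ of a split of $x$
are positive, then so is $x$. Since $x$ is adjacent to $a$, the
projection of $f(x)$ on the span of $f(a)$ and $f(b)$ is nonzero. If $x$
were not positive, these three vectors would therefore span a space of
signature $(2,1)$. Its orthogonal complement is definite of dimension
$k-3$, and has no room for the $k-2$ copies of $P$. This proves the
claim.

Some $u_i$ is not positive. By the claim, there are a root $z$ and a
leaf $a$ of $z$ that are not positive. Consider the vertices added for
$z$ and $a$ in Stage 3. The vectors of $a$ and $q_i$ are orthogonal, and
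they are independent because $P_i$ is adjacent to $a$ but not to $q_i$.
So $q_1$ and $q_2$ are positive, by Proposition~\ref{P_basic}(b). By the
claim, neither $r_1$ nor $r_2$ is positive. But their vectors are also
orthogonal and independent, as $P_1$ is adjacent to $r_2$ but not to
$r_1$. This contradicts Proposition~\ref{P_basic}(b).
\end{proof}

In the two constructions that follow, a vertex and its vector have the
same name.

\begin{proposition}
\label{P_def}
$G$ has a representation in $\RR^{k,0}$.
\end{proposition}
\begin{proof}
We first choose pairwise nonparallel unit vectors for the light
vertices, in order of creation, maintaining two conditions. Exactly the
declared pairs are orthogonal; and for each split of a vertex $x$, the
plane spanned by the children contains $x$ and no fourth light vertex.
We begin with an orthonormal basis $u_1,\ldots,u_k$.

To split $x$ in Stage 1 or 2, take
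\[
a=x\cos\theta+w\sin\theta,\qquad b=x\sin\theta-w\cos\theta,
\]
where $w\perp x$ is a unit vector and $0<\theta<\pi/2$. We need $a$ and
$b$ to avoid the planes of earlier splits, and also $y^\perp$ and
$\spn(x,y)$ for each earlier vector $y$. The map $a\mapsto b$ is a
homeomorphism of an open subset of the sphere, so these requirements
hold for a dense set of choices. In Stage 2, below the root $z$, we make
a choice close to one with $\theta=\pi/4$ and $w\perp z$. Then
$|\ip az|$ and $|\ip bz|$ are less than $\frac34|\ip xz|$. Every leaf
$a$ of $z$ thus satisfies $0<|\ip az|<(3/4)^4<1/3$.

For Stage 3, write $z=\gamma a+\rho e$, where $e\perp a$ is a unit
vector, so that $0<\gamma^2/\rho^2<1/8$. Let $\Sigma$ be the unit sphere
of $a^\perp$, and put $r(q)=z-\ip zq\,q$ for $q\in\Sigma$. We shall take
$q_i\in\Sigma$ and let $r_i$ be the normalization of $r(q_i)$. The
vectors $r(q)$ fill a sphere of positive radius in the affine hyperplane
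$\gamma a+a^\perp$, so they span $\RR^k$. Also $\dim a^\perp\ge3$. Each
of the following events therefore defines a proper algebraic subset of
$\Sigma$: $q$ is orthogonal to an earlier vector other than $a$; $r(q)$
is orthogonal to an earlier vector; $q$ or $r(q)$ lies in the plane of
an earlier split; $q\in\spn(z,y)$ for an earlier vector $y$. Call such
$q$ \textit{bad}.

Let $e'$ be a unit vector orthogonal to $a$ and $e$. For
$q_i=e\cos\theta_i+e'\sin\theta_i$ we have
\[
\ip{r(q_1)}{r(q_2)}
=\gamma^2+\rho^2\sin\theta_1\sin\theta_2\cos(\theta_1-\theta_2).
\]
This vanishes at $\theta_1=-\theta_2=\theta$ for some
$\theta\in(0,\pi/6)$, because $\sin^2\theta\cos2\theta$ goes from $0$ to
$1/8$ on that interval. The two partial derivatives there are
$\mp\rho^2\sin\theta\cos3\theta\ne0$. Near this point, the equation
$\ip{r(q_1)}{r(q_2)}=0$ thus defines a submanifold of
$\Sigma\times\Sigma$ on which both projections to $\Sigma$ are open. So
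it has a solution with neither $q_1$ nor $q_2$ bad.

There are no unwanted relations among the four new vectors. If
$q_1\perp q_2$, then
$\ip{r(q_1)}{r(q_2)}=1-\ip z{q_1}^2-\ip z{q_2}^2\ge\gamma^2>0$. If
$q_1\perp r_2$, then $r_2$ is orthogonal to $z\in\spn(q_1,r_1)$, whereas
$\ip z{r(q_2)}=\|r(q_2)\|^2>0$. Likewise $q_2\not\perp r_1$. The two new
planes are distinct, since $q_1\ne\pm q_2$, and so they meet only in the
line of $z$. This completes the choice of the light vectors.

For a split with plane $\Pi$, represent the copies of its heavy vertex
by an orthonormal basis of $\Pi^\perp$. No light vector outside $\Pi$ is
orthogonal to all of $\Pi^\perp$. For another split with plane $\Pi'$,
the spaces $\Pi^\perp$ and $\Pi'^\perp$ are not orthogonal. Otherwise we
would have $\Pi'=\Pi^\perp$, whereas at most one of the four pairs
between the children of two splits is declared. Rotating these bases
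generically within their spaces now removes all unwanted orthogonality.
\end{proof}

\begin{proposition}
\label{P_split}
$G$ has a representation in $\RR^{2,2}$.
\end{proposition}
\begin{proof}
All copies of a heavy vertex will receive the same null vector, so we
may disregard Stage 4. We choose pairwise nonparallel vectors in turn,
with exactly the declared pairs orthogonal. Each choice is made in a
subspace or on a nondegenerate cone, and has to avoid finitely many
proper algebraic subsets. Note that a general vector of a subspace $U$
is orthogonal to a given $y$ only if $y\in U^\perp$.

Take $u_1,\ldots,u_k$ in a totally null plane $L$. Each $u_i$ lies in
exactly one other totally null plane $L_i$, and the planes
$L_i=L_i^\perp$ pairwise meet in $0$. Choose first the $k$ heavy vectors
of Stage 1, taking a general vector of $L_i$ for the split of $u_i$.

Every other vertex $x$ that is split will be non-null. The null vectors
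of $x^\perp$ then form a nondegenerate cone that spans $x^\perp$, and we
take the heavy vector $P$ to be general on this cone. In Stages 1 and 2
we next take $a$ general in $P^\perp$, so that $a$ is non-null and
$\spn(P,a)$ contains no other vector chosen so far. Finally we take $b$
general in $\{P,a\}^\perp$. This plane is not totally null, so $b$ is
non-null.

In Stage 3, choose $P_1$ and $P_2$ on the cone in $z^\perp$, and then
$q_i\in\{a,P_i\}^\perp$ for $i=1,2$. We require each of these four
vectors to avoid all planes spanned by two earlier vectors. This is
possible for $q_i$ because $\{a,P_i\}^\perp$ contains no earlier vector:
the only ones orthogonal to $P_i$ are $z$ and $P_i$ itself, and neither
is orthogonal to $a$. The planes $\spn(a,P_i)$ and $\spn(q_i,P_i)$ then
contain no third vector. So general choices of $q_i$, and of $r_i$ in
$M_i=\{q_i,P_i\}^\perp$, create no unwanted orthogonality.

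It remains to arrange that $r_1\perp r_2$. The vectors of
$\spn(q_1,P_1)$ orthogonal to $P_2$ are the multiples of one vector
$w\ne0$. It is not parallel to $P_2$, since $q_1,P_1,P_2$ are
independent. As $w\perp P_2$ and $a\not\perp P_2$, it follows that
$w\notin\spn(a,P_2)$. We may therefore require also that
$q_2\not\perp w$. Then $M_1^\perp\cap M_2=0$, so orthogonality is a
bijection between the lines of $M_1$ and those of $M_2$. All but
finitely many corresponding pairs are acceptable as $r_1,r_2$.
\end{proof}


\section{The induction step}
\label{S6}

Throughout this section $m\ge3$ and $k\ge m+2$. We construct $G_{k,m}$
from $G_{k-2,m-1}$, building its two real representations at the same
time.

\begin{definition}
A \textit{paired system} consists of finitely many \textit{vertices} and
\textit{marked planes}. A vertex $x$ carries nonzero vectors
$x^1\in\RR^{k,0}$ and $x^2\in\RR^{m,m}$. A marked plane $\Pi$ consists
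of a plane $\Pi^1\subseteq\RR^{k,0}$ and a hyperbolic plane
$\Pi^2\subseteq\RR^{m,m}$. We require that
\begin{enumerate}
\item for distinct vertices, $x^1\perp y^1$ if and only if
$x^2\perp y^2$; and
\item $x^1\in\Pi^1$ if and only if $x^2\in\Pi^2$.
\end{enumerate}
\end{definition}

We may thus drop the superscripts when speaking of orthogonality or of
membership in a marked plane. Joining the vertices that are not
orthogonal gives a graph with representations in $\RR^{k,0}$ and
$\RR^{m,m}$.

\begin{observation}
\label{Ob_attach}
Let $X$ and $Y$ be paired systems with a common marked plane $\Pi$.
Suppose that they have the same vertices in $\Pi$, with the same
vectors, and no other common vertices. Then $Y$ can be moved by a pair
of isometries fixing $\Pi^1$ and $\Pi^2$ pointwise so that $X\cup Y$ is
a paired system. No vertex of $Y$ outside $\Pi$ then lies in a marked
plane of $X$.
\end{observation}
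\begin{proof}
Both $\Pi^1$ and $\Pi^2$ have codimension at least $3$. Apply the
Rotation Lemma in each space to the vertices outside $\Pi$ and to all
marked planes. Any condition that involves a vertex in $\Pi$ is a
condition within $X$ or within $Y$.
\end{proof}

We call this \textit{attaching $Y$ along $\Pi$}. The combinatorial input
is a form of the Kochen--Specker theorem \cite{Be}, \cite{KS}, which
states that for $m\ge3$ no set of lines in $\RR^m$ meets every
orthogonal basis exactly once. The proof below uses the well-known
descent along great circles; see~\cite{GK}.

\begin{lemma}
\label{L_KS}
There is a finite set $S$ of pairwise nonparallel nonzero vectors in
$\RR^m$, containing $b_0=(1,0,\ldots,0)$, with the following property.
A subset $R\subseteq S$ contains $b_0$ provided that
\begin{enumerate}
\item[(i)] $R$ meets every orthogonal basis contained in $S$, and
\item[(ii)] $R$ contains each member of $S$ that lies in the span of two
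orthogonal members of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each condition involves finitely many lines. By compactness it is enough
to show that a set $R$ of lines satisfying (i) and (ii), with $S$
replaced by the set of all lines, contains every line.

We claim that if $R$ contains all lines of a plane $Q$ and a line
$x\not\subseteq Q$, then it contains all lines of $Q+x$. Let $e$ be a
unit normal to $Q$ in $Q+x$. By (ii) it is enough to show that $e\in R$,
so suppose not. Identify $Q$ with $\CC$. If $e+p\in R$, then
$e+(1+is)p\in R$ for all real $s$, because $e+p$ is orthogonal to $ip$.
Every complex number of modulus greater than $1$ is a product of numbers
$1+is$: the power $(1+i\tan(\theta/N))^N$ has argument $\theta$ and
modulus close to $1$ for large $N$, and a factor $(1+is)(1-is)$ adjusts
the modulus. So, with $\rho=\inf\{|p|:e+p\in R\}$, we have $e+p\in R$
whenever $|p|>\rho$. If $\rho<1$, the orthogonal pair $e\pm p$ with
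$|p|=1$ gives $e\in R$. If $\rho\ge1$, choose $p,p'$ with
$|p|=|p'|=\sqrt2\rho$ and inner product $-1$. Then $e+p$ and $e+p'$ are
orthogonal, so $e+(p+p')/2\in R$, although $|p+p'|/2<\rho$. This proves
the claim.

By (i) and the Kochen--Specker theorem, $R$ contains an orthogonal pair,
and hence a plane. Let $U$ be a maximal subspace containing this plane
all of whose lines are in $R$. If $U\ne\RR^m$, some orthogonal basis
avoids $U$, so $R$ contains a line $x$ outside $U$. By the claim, $R$
contains all lines of $U+x$, a contradiction.
\end{proof}

\begin{proposition}
\label{P_step}
If $G_{k-2,m-1}$ exists, then so does $G_{k,m}$.
\end{proposition}

\begin{proof}
We build a paired system from three kinds of piece.

\step{The core.}
Choose a real $k\times m$ matrix $[\gamma_{ij}]$ with orthonormal
columns whose entries and $2\times2$ minors are all nonzero. Write
$\gamma_i$ for its $i$th row. In $\RR^{k,0}$, let $u_i^1$ be the $i$th
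standard basis vector and $v_j^1$ the $j$th column of the matrix. In
$\RR^{m,m}$, let $u_i^2=(\gamma_i,\gamma_i)$ and let $v_j^2$ be the
$j$th standard basis vector. In both spaces put
\[
b_{ij}=u_i-\gamma_{ij}v_j,
\]
and mark the planes $\Pi_{ij}=\spn(u_i,v_j)$. With $\delta=1$ in the
first space and $\delta=0$ in the second, the $u_i$ are pairwise
orthogonal with $\ip{u_i}{u_i}=\delta$, the $v_j$ are orthonormal, and
$\ip{u_i}{v_j}=\gamma_{ij}$. In particular $b_{ij}\perp v_j$, and
$\Pi_{ij}^2$ is hyperbolic. The only inner products of distinct vertices
that depend on $\delta$ are
\[
\ip{u_i}{b_{ij}}=\delta-\gamma_{ij}^2,\qquad
\ip{b_{ij}}{b_{ih}}=\delta-\gamma_{ij}^2-\gamma_{ih}^2\quad(h\ne j).
\]
These are nonzero for both values of $\delta$, since $\|\gamma_i\|\le1$
and $m\ge3$. The condition on minors makes $u_i,u_l,v_j,v_h$ independent
in both spaces when $i\ne l$ and $j\ne h$. So the only vertices in
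$\Pi_{ij}$ are $u_i$, $v_j$, and $b_{ij}$, and we have a paired system.

\step{The block.}
Let $S$ be as in Lemma~\ref{L_KS}. Let $K\subseteq\RR$ be the field
generated by the $\gamma_{ij}$ and the coordinates of $S$, and let
$\eps>0$ be transcendental over $K$. For $\eta=\pm\eps$, give
$\RR\oplus\RR^m$ the form
\[
\ip{(\xi_0,\xi)}{(\xi'_0,\xi')}=\xi_0\xi'_0+\eta\,\xi\cdot\xi'.
\]
It has signature $(m+1,0)$ for $\eta=\eps$ and $(1,m)$ for $\eta=-\eps$.
Take as vertices $v=(1,0)$ and the members $b$ of $S$, identified with
$(0,b)$. Mark all planes $\spn(v,b)$, and write $\Pi=\spn(v,b_0)$.

Consider each orthogonal pair $b,b'$ in $S$, named so that $b\ne b_0$,
and each further $c\in S$ in their span. Add three vertices
\[
x'=(t,b),\qquad x=(\eta\,b\cdot b,\,-tb),\qquad
y=\ip{x'}{x'}c-\ip c{x'}x',
\]
where $t\in\QQ\setminus\{0\}$, and mark the planes $\spn(x,b')$ and
$\spn(x',c)$. We choose $t$ with $t^2$ slightly less than
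$\eps\,b\cdot b$. For $\eta=-\eps$ the vector $x'$ is then negative and
nearly null, while $\ip c{x'}=\eta\,c\cdot b$ is nonzero and does not
depend on $t$. So $\spn(x',c)$ is hyperbolic. The vector $x$ is
orthogonal to $x'$ in the hyperbolic plane $\spn(v,b)$, so it is
positive, and $\spn(x,b')$ is hyperbolic too. For both values of $\eta$,
\begin{equation}
\label{eq_chain}
\begin{array}{ll}
v\perp b, & x,x'\in\spn(v,b),\\
x\perp b', & y\in\spn(x,b'),\\
x'\perp y, & c\in\spn(x',y).
\end{array}
\end{equation}
The second line holds because $\spn(x,b')$ is the orthogonal complement
of $x'$ in $\spn(v,b,b')$. Neither $x$ nor $x'$ lies in $\Pi$. By
avoiding at most one value of $t^2$ for each $\eta$, we ensure that $y$
does not either.

All coordinates lie in $K(\eps)$, and the automorphism
$\eps\mapsto-\eps$ of this field exchanges the two versions of the
block. They therefore have the same orthogonality relations and the same
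linear dependences.

Fix $i$ and $j$. Embed the two versions isometrically in $\RR^{k,0}$ and
$\RR^{m,m}$, taking $v$ to $v_j$ and $b_0$ to a multiple of $b_{ij}$,
and identify these pairs of vertices. We check that the block remains a
paired system when $u_i$ is added to it. Suppose that $u_i$ is
orthogonal to $\xi_0v+\xi_1b_0$, where $\xi_0,\xi_1\in K(\eps)$. Then
\[
\gamma_{ij}^2\,\xi_0^2=(\delta-\gamma_{ij}^2)\,\eta\,\xi_1^2,
\]
and comparing the parity of the degrees in $\eps$ gives $\xi_0=\xi_1=0$.
So no nonzero vector of $\Pi$ with coordinates in $K(\eps)$ is
orthogonal to $u_i$. Taking perpendiculars within $\Pi$, we see that
none is parallel to $u_i$ either. In both spaces, then, a vertex of the
block is orthogonal to $u_i$ exactly when it is orthogonal to all of
$\Pi$, and $u_i$ lies in no marked plane of the block other than $\Pi$.

We can thus attach a copy of the block to the core along each
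$\Pi_{ij}$ in turn.

\step{The smaller graphs.}
The orthogonal complements of a marked plane are isometric to
$\RR^{k-2,0}$ and $\RR^{m-1,m-1}$. For each marked plane of the system
obtained so far, represent a new copy of $G_{k-2,m-1}$ in these two
spaces. Together with the vertices in the plane it forms a paired
system, which we attach along the plane.

Finally, give each vertex $x$ with $x^2$ non-null a \textit{twin}
carrying the same two vectors. Add also one vertex whose vectors are in
general position, so that no vertex is isolated. The graph $G$ of this
system has representations in $\RR^{k,0}$ and $\RR^{m,m}$.

\step{The contradiction.}
Suppose that $f$ represents $G$ in $\CC^{k-1,m-1}$. The vertices that
are positive under $f$ obey two rules.
\begin{enumerate}
\item[(R1)] If a marked plane contains two nonadjacent positive vertices
$a,b$, then every vertex $x$ in it is positive.
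\item[(R2)] Among $m$ pairwise nonadjacent vertices that have twins, at
least one is positive.
\end{enumerate}
If (R1) failed, the component $w$ of $f(x)$ orthogonal to $f(a)$ and
$f(b)$ would be nonzero with $\ip ww\le0$. The copy of $G_{k-2,m-1}$
attached along the plane is represented in
$\{f(a),f(b)\}^\perp\cong\CC^{k-3,m-1}$ by vectors orthogonal to $w$. By
Proposition~\ref{P_basic}(a) it would have a representation in
$\CC^{k-3,m-2}$, which it does not. In (R2), the twin of each vertex is
adjacent to that vertex and to none of the other $m-1$. So the $m$
vectors are independent, and Proposition~\ref{P_basic}(b) applies.

Some $u_i$ is not positive, and by (R2) some $v_j$ is positive. In the
block attached along $\Pi_{ij}$, let $R$ be the set of positive members
of $S$. It satisfies condition (i) of Lemma~\ref{L_KS} by (R2). It
satisfies (ii) as well: if $b$ and $b'$ are positive, then (R1) and the
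three lines of \eqref{eq_chain} show in turn that $x$ and $x'$, then
$y$, and then $c$ are positive. Hence $b_{ij}$ is positive. Now (R1),
applied to $v_j$ and $b_{ij}$, shows that $u_i$ is positive, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_family}]
We use induction on $m$. For $m=1$ take the star $K_{1,k}$, which was
discussed in Section~\ref{S2}. For $k=m+1$ use
Corollary~\ref{Cor_tight}. For $m=2$ and $k\ge4$ use
Propositions~\ref{P_lorentz}, \ref{P_def}, and~\ref{P_split}. In all
other cases $m\ge3$ and $k-2>m-1$, so Proposition~\ref{P_step} applies.
\end{proof}

This also completes the proof of Theorem~\ref{Th_main}.


\section{Far from balance}
\label{S7}

A graph is \textit{inertia-balanced} \cite{BF} if one of its matrices of
minimum rank has partial inertia $(r,s)$ with $|r-s|\le1$. The
$12$-vertex graph of \cite{BHL} is not inertia-balanced, but it has a
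balanced matrix whose rank exceeds the minimum by only one. In general
the rank may have to be nearly doubled.

\begin{corollary}
\label{Cor_sharp}
For every $k\ge2$ there is a graph $G$ with $\mr(G)=k$ such that a pair
$(r,s)$ of sum at most $|G|$ belongs to $\cI(G)$, or to $\hcI(G)$, if
and only if
\[
\max(r,s)\ge k\qquad\text{or}\qquad r=s=k-1.
\]
In particular, Theorem~\ref{Th_BHL} is best possible for every $k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{Th_main} to the square of side $k$ with its corner
box $(k-1,k-1)$ removed.
\end{proof}

\begin{example}
For $k=4$ the partition is $(4,4,4,3)$. The graph has a positive
semidefinite matrix of rank $4$ and no matrix, real or Hermitian, of
partial inertia $(3,2)$. This answers the last question of \cite{BHL} in
the negative.
\end{example}

For a forest, the partial inertias of any fixed rank form an unbroken
segment \cite{BHL}. For general graphs nothing survives of this except
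symmetry, even at the minimum rank.

\begin{corollary}
Let $d\ge3$, and let $T$ be a nonempty set of pairs in $\NN^2$ of sum
$d$ that is invariant under $(r,s)\mapsto(s,r)$. There is a graph $G$
with $\mr(G)=d$ whose matrices of minimum rank have exactly the partial
inertias in $T$.
\end{corollary}
\begin{proof}
The pairs of sum at most $d$ that are not in $T$ are the boxes of a
symmetric partition. Since $(d-1,0)$ is a box and $(d-1,d-1)$ is not,
the partition is not a square.
\end{proof}

Whether a given graph has a given partial inertia is decidable, by
Tarski's theorem, so a graph realizing an admissible partition can in
principle be found by exhaustive search. Our proof uses compactness,
however, and gives no explicit bound on its order.

\begin{question}
How many vertices are needed for the graph in
Corollary~\ref{Cor_sharp}? Is a number polynomial in $k$ enough?
\end{question}

\end{document}
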